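\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tc}{\tilde{c}}
\DeclareMathOperator{\vdiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability of equilibria\\
of a two-phase Stokes-Osmosis problem}
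\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lippoth and Prokert proved that the steady states of a semipermeable membrane
between two viscous liquids attract nearby solutions at an exponential rate.
We give a simpler proof of their theorem in the same function spaces, and we
obtain analytic dependence on the initial state. The linearized problem is
solved on the half-line by an energy inequality and the method of continuity,
without a spectral analysis. The only solvability results we quote concern the
scalar heat equation and the Stokes system with constant viscosity.
\end{abstract}

\noindent{\bfseries\sffamily MSC:} 35R37, 35B35, 35K55, 76D07

\section{Introduction}

The subject of this paper is the long-time behaviour of a closed membrane
which is immersed in a viscous liquid and lets the liquid pass, but not a
substance dissolved in it.

The liquid fills a bounded domain $C\subset\R^N$, $N\ge2$, with smooth
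boundary. The membrane is a closed connected hypersurface $\Gamma(t)\subset C$
which divides $C$ into an inner phase $\Omega_+(t)$ and an outer phase
$\Omega_-(t)$. We write $n$ for its unit normal pointing into $\Omega_-$,
$V_n$ for its normal velocity, $H$ for the sum of its principal curvatures
(negative for spheres), and $\lb w\rb=w_+-w_-$ for jumps across it. The
velocity $u$, the sum $q$ of hydrodynamic and osmotic pressure, and the
concentration $c$ obey
\begin{equation}\label{sos}
\left.\begin{array}{rcll}
-\nu_\pm\Delta u_\pm+\nabla q_\pm=0,\quad \vdiv u_\pm&=&0
 &\text{in }\Omega_\pm(t),\\
\lb\nu\eps(u)-qI\rb n=Hn,\quad \lb u\rb&=&0&\text{on }\Gamma(t),\\[1ex]
\partial_tc_\pm-\kappa_\pm\Delta c_\pm+u_\pm\cdot\nabla c_\pm&=&0
 &\text{in }\Omega_\pm(t),\\
\kappa_\pm\partial_nc_\pm+c_\pm(\lb c\rb+H)&=&0&\text{on }\Gamma(t),\\
u_-=0,\quad\partial_nc_-&=&0&\text{on }\partial C,\\[1ex]
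V_n-H-\lb c\rb-u\cdot n&=&0&\text{on }\Gamma(t).
\end{array}\right\}
\end{equation}
Here $\eps(u)=\nabla u+(\nabla u)^T$, and the viscosities $\nu_\pm$ and
diffusivities $\kappa_\pm$ are positive constants. The initial values of
$\Gamma$ and $c$ are given.

Lippoth and Prokert derived this model in \cite{LP16} and proved that its
equilibria are locally exponentially attractive. The one-phase model is
treated in \cite{LPP}, and stability in a resting liquid in \cite{LP14}. The
proof in \cite{LP16} combines maximal regularity for boundary dynamics of
relaxation type \cite{DPZ}, a study of the spectrum of the linearization, and
the nonlinear argument of \cite{LP14}, which involves Besov spaces of negative
order. It also develops an elliptic theory for the two-phase Stokes system,
with a verification of the Lopatinskii-Shapiro condition and an index
computation. Abstract stability principles for non-isolated equilibria
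\cite{PSZ,PS16}, including the recent one in \cite{MW26}, likewise take a
spectral gap and a semisimple zero eigenvalue as their hypotheses.

We prove the full theorem of \cite{LP16} without these tools, and without using
any result of \cite{LP14,LP16}. There are three reasons why this is possible.
\begin{itemize}
\item[i)] To leading order, \eqref{sos} is triangular. The last equation is a
heat equation for the membrane, whose solution supplies Neumann data for two
heat equations in the bulk.
\item[ii)] On an explicit complement of the tangent space to the equilibria,
one quadratic form is dissipated both by the linearization and by three
uncoupled heat equations. Hence one problem can be deformed into the other,
directly on the time interval $[0,\infty)$.
\item[iii)] Weak solutions of the Stokes system suffice. For them, the jump in
viscosity leads to an equation of the form ``identity plus compact'' on the
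sphere.
\end{itemize}

Several ingredients are borrowed. The quadratic form and the two mass
functionals in Section \ref{sol} are those used in \cite{LP16} to locate the
spectrum. The ansatz ``equilibrium plus exponentially decaying remainder'' is
that of \cite{LP14,LP16}; for its treatment by the implicit function theorem
see also \cite{PS08}. The triangular form of the equations appears in the
short-time theory of \cite{LPP}. The reduction of a viscosity contrast to an
integral equation of the second kind goes back to Rallison and Acrivos
\cite{RA}; see also \cite{MiWr}.

Section \ref{eq} lists the equilibria near a given one. In Section \ref{lineq}
we pass to fixed domains, linearize, and state the result as Theorem
\ref{MTh}. Its proof is in Section \ref{sol}. The appendix contains the
treatment of the Stokes system and the standard facts we rely on. We write
$\lesssim$ for inequalities that hold up to a constant factor.

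\section{Equilibria}\label{eq}

Put $m=N-1$. A ball of radius $R$ with closure in $C$, together with $u=0$ and
phasewise constant concentrations satisfying $\lb c\rb=m/R$, is an equilibrium
of \eqref{sos}. As in \cite{LP16}, we fix one with positive concentrations
$\tc_\pm$ and normalize it so that the inner phase is the unit ball $D_+$. Thus
\[
S=\partial D_+,\qquad D_-=C\setminus\bar D_+,\qquad
\tc_+=\tc_-+m,\qquad \tc_->0 .
\]
Nearby states are described by triples $z=(\mu_+,\mu_-,\rho)$. The membrane is
$S_\rho=\{(1+\rho(x))x;\ x\in S\}$, and $\mu_\pm$ is the deviation of the
concentration from $\tc_\pm$, pulled back to $D_\pm$.

Consider the $(N+2)$-dimensional space
\[
\cN=\{a=(a_+,a_-,a_0+y\cdot x);\ a_\pm,a_0\in\R,\ y\in\R^N,\
a_+-a_-+ma_0=0\}.
\]
For small $a\in\cN$, the triple
\begin{equation}\label{zstar}
z_*(a)=\Big(a_--\frac{ma_0}{1+a_0},\ a_-,\
y\cdot x-1+\sqrt{(1+a_0)^2-|y|^2+(y\cdot x)^2}\Big)
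\end{equation}
describes an equilibrium whose membrane is the sphere with centre $y$ and
radius $1+a_0$ (cf.\ \cite{SW} for the last component). The map $z_*$ is
analytic into $C^k(\bar D_+)\times C^k(\bar D_-)\times C^k(S)$ for every $k$,
and
\[
z_*(0)=0,\qquad z_*'(0)a=a .
\]

\section{Linearization at an equilibrium}\label{lineq}

We use the Hanzawa transformation of \cite{LP16}. Let $\chi$ be a smooth
cut-off function with small support which equals $1$ near $0$. Put
$\zeta(x)=\chi(|x|-1)x/|x|$ and extend functions on $S$ so that they are
constant along rays. For $\rho\in C^2(S)$ with small supremum,
$\theta_\rho=\mathrm{id}+\rho\zeta$ is a diffeomorphism of $C$ which maps $S$
to $S_\rho$. Set
\[
\mu_\pm=c_\pm\circ\theta_\rho-\tc_\pm,\qquad
\nabla_\rho=(D\theta_\rho)^{-T}\nabla,\qquad
\Delta_\rho=\nabla_\rho\cdot\nabla_\rho .
\]
With $r=((1+\rho)^2+|\nabla_S\rho|^2)^{1/2}$, the normal and the curvature of
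$S_\rho$ are
\[
n(\rho)=\frac{(1+\rho)x-\nabla_S\rho}{r},\qquad
H(\rho)=\frac1{1+\rho}\vdiv_S\Big(\frac{\nabla_S\rho}{r}\Big)-\frac mr .
\]
In particular, $H(0)=-m$ and $H'(0)=\tD:=\Delta_S+m$.

The Stokes part of \eqref{sos} determines $u$ from $\rho$, and we write
$s(\rho)=u\circ\theta_\rho$. Define
\begin{align*}
Y(z)&=\lb\mu\rb+H(\rho)+m,\qquad
V(z)=\frac r{1+\rho}\big(Y(z)+s(\rho)|_S\cdot n(\rho)\big),\\
\cF(z)&=\Big(\kappa_\pm\Delta_\rho\mu_\pm
 +\big(V(z)\zeta-s(\rho)\big)\cdot\nabla_\rho\mu_\pm,\ V(z)\Big),\\
\cB_\pm(z)&=\kappa_\pm n(\rho)\cdot\nabla_\rho\mu_\pm+(\tc_\pm+\mu_\pm)Y(z)
\qquad\text{on }S .
\end{align*}
Then \eqref{sos} becomes
\begin{equation}\label{eveq}
\partial_tz=\cF(z),\qquad\cB(z)=0,\qquad z(0)=z_0 ,
\end{equation}
where the Neumann condition on $\partial C$ will be built into the function
spaces. The evolution problem in \cite[Section 4]{LP16} arises from
\eqref{eveq} by taking linear combinations of the two boundary conditions and
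adding a multiple of one of them to the equation for $\rho$. The two problems
therefore have the same solutions.

Fix $p>N+2$. The spaces of \cite{LP16} are
\begin{align*}
E_0&=L_p(D_+)\times L_p(D_-)\times W_p^{1-1/p}(S),\\
E&=\{z\in W_p^{2-2/p}(D_+)\times W_p^{2-2/p}(D_-)\times W_p^{3-3/p}(S);\
 \partial_n\mu_-=0\text{ on }\partial C\},\\
E_1&=\{z\in W_p^2(D_+)\times W_p^2(D_-)\times W_p^{3-1/p}(S);\
 \partial_n\mu_-=0\text{ on }\partial C\},\\
\E(J)&=L_p(J,E_1)\cap
 \big(W_p^1(J,L_p(D_+)\times L_p(D_-))\times W_p^{(3-1/p)/2}(J,L_p(S))\big),
\end{align*}
and $\E(\delta)=e^{-\delta t}\E(\R^+)$ for $\delta>0$. Note that
$E\hookrightarrow C^1(\bar D_+)\times C^1(\bar D_-)\times C^2(S)$.

It is more convenient to work with
\begin{gather*}
\X(J)=W_p^1(J,E_0)\cap L_p(J,E_1),\qquad \X=\X(\R^+),\qquad
\mathbb L=L_p(\R^+,E_0),\\
\G=W_p^\alpha(\R^+,L_p(S))\cap L_p(\R^+,W_p^{1-1/p}(S)),\qquad
\alpha=\tfrac12-\tfrac1{2p},
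\end{gather*}
and to recover the extra time regularity of $\rho$ at the end. A subscript
$\delta$ indicates the weight, as in $\G_\delta=e^{-\delta t}\G$. A left
subscript $0$ indicates that the functions vanish at $t=0$. The properties
(F1)--(F3) of these spaces that we use are stated in Section \ref{tools}.

By Corollary \ref{stokescor}, $s$ is analytic from a neighbourhood of $0$ in
$W_p^2(S)$ into $W_p^1(C)^N$. Moreover, the operator
$K\rho=(s'(0)\rho)|_S\cdot n$ satisfies
\begin{equation}\label{K}
K\in\mathcal L\big(W_p^2(S),W_p^{1-1/p}(S)\big),\qquad
\int_SK\rho\,\tD\rho\ge0 .
\end{equation}
The derivatives of $\cF$ and $\cB$ at $0$ are
\[
Az=\big(\kappa_\pm\Delta\mu_\pm,\ \lb\mu\rb+\tD\rho+K\rho\big),\qquad
Bz=\big(\kappa_\pm\partial_n\mu_\pm+\tc_\pm(\lb\mu\rb+\tD\rho)\big).
\]
Since $\cF$ and $\cB$ vanish at $z_*(a)$, both $A$ and $B$ vanish on $\cN$.

\begin{lemma}\label{nonlin}
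Let $\delta>0$ and $z=\xi+z_*(a)$. The map
\[
\X_\delta\times\cN\ni(\xi,a)\mapsto(\cF(z),\cB(z),V(z))
\in\mathbb L_\delta\times\G_\delta^2\times\G_\delta
\]
is well defined and analytic near $0$. The derivative of its first two
components at $0$ is $(\xi,a)\mapsto(A\xi,B\xi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{algebra}(i), $\mathbb A=W_p^{1-1/p}(S)\oplus\G_\delta$ is a
Banach algebra. The first summand of an element is its limit as $t\to\infty$.
By (F2), the Cartesian components of
\[
\mu_\pm|_S,\quad\nabla\mu_\pm|_S,\quad\rho,\quad\nabla_S\rho,\quad
\nabla_S^2\rho
\]
are analytic functions of $(\xi,a)$ with values in $\mathbb A$. So are those of
$s(\rho)|_S$, by (F2), Lemma \ref{algebra}(ii) and the embedding
$W_p^\alpha(\R^+,W_p^{1-1/p}(S))\hookrightarrow\G$.

The functions $\cB_\pm(z)$ and $V(z)$ are built from these quantities and the
coordinates $x_j$ by sums, products, and inverses or square roots of scalars
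and matrices close to the identity. Hence they are analytic with values in
$\mathbb A$. Their limits are $\cB_\pm(z_*(a))=0$ and $V(z_*(a))=0$, so they
lie in $\G_\delta$. This also settles the last component of $\cF$.

The other components of $\cF(z)$ are obtained by applying to $\mu_\pm$ a
second order differential operator without zero order term. Its coefficients
are analytic functions of $(\xi,a)$ with values in $L_\infty(\R^+\times
D_\pm)$, by (F1) and $W_p^1(C)\hookrightarrow L_\infty(C)$. The bulk components
of $z_*(a)$ are constants, so we may replace $\mu_\pm$ by
$\xi_\pm\in e^{-\delta t}L_p(\R^+,W_p^2(D_\pm))$. Analyticity into
$\mathbb L_\delta$ follows. Finally, the map vanishes for $\xi=0$, and its
derivative in $\xi$ can be computed pointwise.
\end{proof}

Let $\cM=\{z\in E;\ \cB(z)=0\}$, and let $\cE\subset\cM$ be the set of
time-independent solutions.

\begin{definition}
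A global strong solution is a solution $z:[0,\infty)\to E$ of \eqref{eveq}
which belongs to $\E([0,T])$ for every $T>0$.
\end{definition}

The following is the main theorem of \cite{LP16}, where the dependence on
$z_0$ is shown to be of class $C^1$.

\begin{theorem}\label{MTh}
There are $\gamma,\delta>0$ such that \eqref{eveq} has exactly one global
strong solution $z$ for each $z_0\in\mathbb B_E(0,\gamma)\cap\cM$. It has the
form
\[
z=\xi+z_\infty,\qquad(\xi,z_\infty)\in\E(\delta)\times\cE .
\]
The map $z_0\mapsto(\xi,z_\infty)$ is of class $C^1$. Indeed, it is the
restriction of a real analytic map
$\mathbb B_E(0,\gamma)\to\E(\delta)\times E_1$ whose second component takes its
values in $\cE$.
\end{theorem}

\section{Energy estimates and proof of the main result}\label{sol}

We write $\|\cdot\|_2$ for $L_2$-norms and $|z|$ for the norm in
$L_2(D_+)\times L_2(D_-)\times L_2(S)$. For $z\in E_0$ and $z'\in E_1$ put
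\[
Q(z,z')=\sum_\pm\frac1{\tc_\pm}\int_{D_\pm}\mu_\pm\mu_\pm'
-\int_S\rho\,\tD\rho' .
\]
For $z\in E_1$ put $Q(z)=Q(z,z)$ and
\[
\cD(z)=\sum_\pm\frac{\kappa_\pm}{\tc_\pm}\|\nabla\mu_\pm\|_2^2
+\|\lb\mu\rb+\tD\rho\|_2^2 .
\]
Fixing the two solute masses and the centre of the membrane to first order
gives the subspace
\[
Z=\Big\{z\in E_0;\ \int_{D_\pm}\mu_\pm=\mp\tc_\pm\int_S\rho,\quad
\int_Sx\rho=0\Big\}.
\]

\begin{lemma}\label{coercive}
For $w\in Z\cap E_1$ and $a\in\cN$ we have
\[
Q(a,w)=0,\qquad |w|^2\lesssim Q(w)\lesssim\cD(w).
\]
Moreover, $E_0=Z\oplus\cN$.
\end{lemma}

\begin{proof}
Let $w=(\mu_\pm,\rho)$. The definition of $Z$ gives
\[
Q(a,w)=-(a_+-a_-+ma_0)\int_S\rho=0 .
\]
Denote mean values by bars. As $|S|=N|D_+|$,
\begin{equation}\label{means}
\bar\mu_+=-N\tc_+\bar\rho,\qquad
\bar\mu_-=\tc_-\frac{|S|}{|D_-|}\bar\rho .
\end{equation}
The eigenvalues of $-\Delta_S$ are $0,m,2N,\dots$, and $\rho-\bar\rho$ contains
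only spherical harmonics of degree at least two. Hence
\[
-\int_S\rho\,\tD\rho\ge\|\rho-\bar\rho\|_2^2-m|S|\bar\rho^2 .
\]
By \eqref{means}, $\|\mu_+\|_2^2\ge|D_+|\bar\mu_+^2\ge2\tc_+^2|S|\bar\rho^2$.
Since $\tc_+-m=\tc_-$, we obtain
\[
Q(w)\ge\frac{\|\mu_+\|_2^2}{2\tc_+}+\frac{\|\mu_-\|_2^2}{\tc_-}
+\|\rho-\bar\rho\|_2^2+\tc_-|S|\bar\rho^2\gtrsim|w|^2 .
\]

By Poincar\'e's inequality and the trace theorem, $\cD(w)$ controls
$\|\mu_\pm-\bar\mu_\pm\|_{W_2^1}^2$, and therefore also
\[
\|\lb\bar\mu\rb+\tD\rho\|_2^2
=|S|\big(\lb\bar\mu\rb+m\bar\rho\big)^2+\|\tD(\rho-\bar\rho)\|_2^2 .
\]
The last term controls $\|\rho-\bar\rho\|_{W_2^2}^2$. By \eqref{means},
$|\lb\bar\mu\rb+m\bar\rho|\ge(N\tc_+-m)|\bar\rho|$, and $N\tc_+>m$. So $\cD(w)$
controls $\bar\rho^2$ and $\bar\mu_\pm^2$ as well, and $Q(w)\lesssim\cD(w)$
follows.

If $a\in Z\cap\cN$, then $|a|^2\lesssim Q(a,a)=0$. The closed subspace $Z$ has
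codimension at most $N+2=\dim\cN$, so $E_0=Z\oplus\cN$.
\end{proof}

Let $P$ be the projection onto $\cN$ along $Z$, and let $\Pi=I-P$. Both are
bounded on $E_0$ and on $E_1$. With $\omega>0$ from (F3), we introduce the
uncoupled operators
\[
A_0z=\big(\kappa_\pm\Delta\mu_\pm-\omega\mu_\pm,\ \Delta_S\rho-\omega\rho\big),
\qquad B_0z=(\kappa_\pm\partial_n\mu_\pm).
\]
They satisfy $A_0\cN\subset\cN$ and $B_0\cN=\{0\}$. For $\lambda\in[0,1]$ set
\[
(A_\lambda,B_\lambda)=(1-\lambda)(A_0,B_0)+\lambda(A,B).
\]
For $g=(g_+,g_-)$ put
\[
b(g,z)=\int_S\Big(\frac{g_+\mu_+}{\tc_+}-\frac{g_-\mu_-}{\tc_-}\Big).
\]
Green's formula gives, for $z\in E_1$,
\begin{align*}
Q(Az,z)&=b(Bz,z)-\cD(z)-\int_SK\rho\,\tD\rho,\\
Q(A_0z,z)&=b(B_0z,z)-\omega Q(z)
 -\sum_\pm\frac{\kappa_\pm}{\tc_\pm}\|\nabla\mu_\pm\|_2^2
 -\int_S\Delta_S\rho\,\tD\rho .
\end{align*}
The last integral in each line is nonnegative: in the first by \eqref{K}, in
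the second because $-\Delta_S$ has no eigenvalue in $(0,m)$. Taking a convex
combination and using Lemma \ref{coercive}, we find $\beta>0$ such that
\begin{equation}\label{diss}
Q(\Pi A_\lambda w,w)=Q(A_\lambda w,w)\le b(B_\lambda w,w)-\beta Q(w)
\end{equation}
for all $w\in Z\cap E_1$ and $\lambda\in[0,1]$.

\begin{lemma}\label{iso}
Let $\mathbb Z=\{w\in{}_0\X;\ w(t)\in Z\text{ for all }t\}$. For every
$\lambda\in[0,1]$, the operator
\[
\cT_\lambda:\mathbb Z\to L_p(\R^+,Z)\times{}_0\G^2,\qquad
\cT_\lambda w=(\partial_tw-\Pi A_\lambda w,\ B_\lambda w),
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The operators are bounded by (F2). Let $w=(\mu_\pm,\rho)\in\mathbb Z$ and
$(f,g)=\cT_\lambda w$, and put
\[
d=\|f\|_{\mathbb L}+\|g\|_{\G},\qquad
\ell=\Big(\int_0^\infty|w(t)|^p\,dt\Big)^{1/p}.
\]
All constants below are independent of $\lambda$.

\emph{The energy estimate.} The function $Q(w)$ is locally absolutely
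continuous, vanishes at $t=0$, and has the derivative $2Q(\partial_tw,w)$. By
\eqref{diss},
\[
\frac12\frac d{dt}Q(w)+\beta Q(w)\le Q(f,w)+b(g,w)
\lesssim\big(\|f\|_{E_0}+\|g\|_2\big)\|w\|_{E_1}.
\]
By H\"older's inequality, the norm of the right side in $L_{p/2}(\R^+)$ is
$\lesssim d\,\|w\|_\X$. Gronwall's lemma and Young's convolution inequality
yield
\begin{equation}\label{low}
\ell^2\lesssim\|Q(w)\|_{L_{p/2}(\R^+)}\lesssim d\,\|w\|_\X .
\end{equation}

\emph{The estimate of highest order.} The operator
\[
(A-A_0)z=\big(\omega\mu_\pm,\ \lb\mu\rb+(m+\omega)\rho+K\rho\big)
\]
is compact from $E_1$ to $E_0$ by \eqref{K}, and $P$ has finite rank. Thus
$\Pi A_\lambda-A_0$ is a convex combination of the two compact operators
$\Pi A_0-A_0$ and $\Pi A-A_0$. Put
\[
\tilde f=\partial_tw-A_0w=f+(\Pi A_\lambda-A_0)w .
\]
Lemma \ref{ehrling} shows that for every $\eta>0$,
\[
\|\tilde f\|_{\mathbb L}+\|\lb\mu\rb\|_\G\le d+\eta\|w\|_\X+M_\eta\ell .
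\]
The last component of $\partial_tw-A_0w=\tilde f$ is a heat equation for $\rho$
alone. By (F3) and (F2),
\[
\|\tD\rho\|_\G\lesssim\|(0,0,\rho)\|_\X\lesssim\|\tilde f\|_{\mathbb L}.
\]
The first two components are heat equations for $\mu_\pm$ with the Neumann data
\[
\kappa_\pm\partial_n\mu_\pm
=g_\pm-\lambda\tc_\pm(\lb\mu\rb+\tD\rho)\in{}_0\G .
\]
So (F3) gives
$\|w\|_\X\lesssim\|\tilde f\|_{\mathbb L}+\|g\|_\G+\|\lb\mu\rb\|_\G$.
Choosing $\eta$ small, we arrive at $\|w\|_\X\lesssim d+\ell$. Together with
\eqref{low}, this proves
\[
\|w\|_\X\lesssim d .
\]

\emph{Surjectivity.} By this uniform estimate and the method of continuity
\cite[Theorem 5.2]{GT}, it suffices to show that $\cT_0$ is onto. Given
$(f,g)$, use (F3) to find $z\in{}_0\X$ with $\partial_tz-A_0z=f$ and $B_0z=g$.
Since $\Pi A_0P=0$ and $B_0P=0$, we have $\cT_0\Pi z=(f,g)$.
\end{proof}

Conjugation with $e^{\delta t}$ turns $\cT_1$ into
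$w\mapsto\cT_1w-\delta(w,0)$, and the isomorphisms form an open set. We can
therefore fix $\delta>0$ such that $\cT_1$ is also an isomorphism between the
corresponding spaces with weight $\delta$. By (F1), there is a bounded
projection $\mathcal P$ of $\G_\delta^2$ onto ${}_0\G_\delta^2$.

\begin{corollary}\label{linear}
The operator
\[
(\xi,a)\mapsto\big(\partial_t\xi-A\xi,\ \mathcal PB\xi,\ \xi(0)+a\big)
\]
is an isomorphism from $\X_\delta\times\cN$ onto
$\mathbb L_\delta\times{}_0\G_\delta^2\times E$.
\end{corollary}

\begin{proof}
Let $(f,g,z_0)$ be given. After subtracting the image of a pair $(\xi_0,0)$
with $\xi_0(0)=z_0$, which exists by (F1), we may assume $z_0=0$. Solve
$\cT_1w=(\Pi f,g)$ with $w\in\mathbb Z_\delta$. Then
\[
k:=f-\partial_tw+Aw=P(f+Aw)\in e^{-\delta t}L_p(\R^+,\cN).
\]
Since $A$ and $B$ vanish on $\cN$, a preimage of $(f,g,0)$ is given by
\[
\xi(t)=w(t)-\int_t^\infty k,\qquad a=\int_0^\infty k .
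\]
Here $\xi\in\X_\delta$ by Young's inequality, because $\delta>0$.

Now let $(\xi,a)$ be in the kernel. Then $\xi(0)=-a\in\cN$, so $B\xi$ vanishes
at $t=0$ and $B\xi=\mathcal PB\xi=0$. Moreover, $\Pi\xi\in\mathbb Z$ and
$\cT_1\Pi\xi=0$. Hence $\xi$ takes its values in $\cN$, and
$\partial_t\xi=A\xi=0$. As $\xi$ decays, $\xi=0$ and $a=0$. The open mapping
theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTh}]
We equip $\X_\delta\times\cN$ with the norm
\[
\|(\xi,a)\|=\Big(\int_0^\infty e^{p\delta t}
\big(\|\partial_t\xi\|_{E_0}^p+\|\xi\|_{E_1}^p\big)\,dt\Big)^{1/p}+|a| .
\]

\emph{Existence.} With $z=\xi+z_*(a)$, define
\[
\Psi(\xi,a)=\big(\partial_t\xi-\cF(z),\ \mathcal P\cB(z),\ z(0)\big).
\]
By Lemma \ref{nonlin}, $\Psi$ is analytic near $0$, $\Psi(0)=0$, and $\Psi'(0)$
is the isomorphism of Corollary \ref{linear}. The inverse function theorem
provides $\varrho,\gamma_1>0$ such that $\Psi$ is injective on the open ball of
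radius $2\varrho$, and
\[
z_0\mapsto(\xi,a)=\Psi^{-1}(0,0,z_0)
\]
maps $\mathbb B_E(0,\gamma_1)$ analytically into the ball of radius $\varrho$.
Put $z_\infty=z_*(a)\in\cE$.

By Lemma \ref{nonlin}, $\partial_t\rho=V(z)$ belongs to $\G_\delta$ and depends
analytically on $z_0$. In view of \eqref{EX}, $z_0\mapsto\xi$ is therefore
analytic into $\E(\delta)$. If $z_0\in\cM$, then $\cB(z)$ vanishes at $t=0$,
and so $\cB(z)=\mathcal P\cB(z)=0$. Thus $z$ is a global strong solution.

\emph{Uniqueness.} Let $\hat z$ be any global strong solution with initial
value $z_0\in\mathbb B_E(0,\gamma_1)\cap\cM$, and let $z$ be the solution just
constructed. By \eqref{EX} and (F1), $\hat z$ lies locally in $\X$ and is
continuous in $E$. Hence $\hat z(\tau)\in\mathbb B_E(0,\gamma_1)\cap\cM$ for
small $\tau>0$.

Let $z^\tau$ be equal to $\hat z$ on $[0,\tau]$, and continue it by the
constructed solution with initial value $\hat z(\tau)$. Since $z^\tau$ is
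continuous at $\tau$, we have $z^\tau=\xi^\tau+z_*(a^\tau)$ with
$(\xi^\tau,a^\tau)\in\X_\delta\times\cN$. Splitting the integral in the norm at
$\tau$ gives
\[
\|(\xi^\tau,a^\tau)\|\le o(1)+e^{\delta\tau}\varrho\qquad(\tau\to0).
\]
For small $\tau$ this is less than $2\varrho$, and
$\Psi(\xi^\tau,a^\tau)=(0,0,z_0)$. By injectivity, $z^\tau=z$. Consequently,
any two global strong solutions with the same initial value in
$\mathbb B_E(0,\gamma_1)\cap\cM$ agree for a short time.

By (F1), we can choose $\gamma\le\gamma_1$ so small that the constructed
solutions starting in $\mathbb B_E(0,\gamma)$ never leave
$\mathbb B_E(0,\gamma_1)$. For such an initial value, suppose that $\hat z$ and
$z$ agree on a maximal interval $[0,t_0]$ with $t_0<\infty$. Applying the above
to $\hat z(t_0+\cdot)$ and $z(t_0+\cdot)$ gives a contradiction.
\end{proof}

We add that $\cE$ and $\cM$ are indeed analytic manifolds near $0$. A small
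equilibrium equals its own limit, so near $0$ the set $\cE$ is parametrized by
\eqref{zstar}. The map $\cB:E\to W_p^{1-3/p}(S)^2$ is analytic near $0$ because
$W_p^{1-3/p}(S)$ is a Banach algebra. Its derivative $B$ has a bounded right
inverse: take $\rho=0$ and $\mu_\pm|_S=0$, and prescribe $\partial_n\mu_\pm$.

\section{Conclusion}

The solvability of the linearized problem and the decay of its solutions both
come from the inequality \eqref{diss}. The flow enters the linear theory only
through the order and the sign of $K$ recorded in \eqref{K}. On the nonlinear
side, the projection $\mathcal P$ removes the need for a chart of $\cM$, and
the inverse function theorem yields uniqueness without a separate short-time
theory.

As in \cite{LP16}, the result is local and the rate $\delta$ is not explicit.
Our treatment of the Stokes system is narrower than the one given there. It
covers one level of regularity near a sphere, which is all that Theorem
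\ref{MTh} requires.

\section{Appendix}

\subsection{Two-phase Stokes equations}\label{stokes}

Let $L_{p,0}(C)$ consist of the functions in $L_p(C)$ with mean zero, and put
\[
\mathcal X=\mathring W_p^1(C)^N\times L_{p,0}(C),\qquad
\mathcal Y=W_p^{-1}(C)^N\times L_{p,0}(C).
\]
With $\nu=\nu_\pm$ in $D_\pm$ and $\sigma(v,\pi)=\eps(v)-\pi I$, define
$\cS_\nu\in\mathcal L(\mathcal X,\mathcal Y)$ by
\[
\cS_\nu(v,\pi)=\big(-\vdiv(\nu\sigma(v,\pi)),\ \vdiv v\big).
\]
The pressure is thus $\nu\pi$.

For $\psi\in W_p^{-1/p}(S)^N$, let $\psi\delta_S$ denote the functional
$\varphi\mapsto\langle\psi,\varphi|_S\rangle$. A matrix field
$\Sigma\in L_p(D_\pm)$ with vanishing divergence has a normal trace
$\Sigma n\in W_p^{-1/p}(S)^N$, given by
\[
\langle\Sigma n,\varphi|_S\rangle=\pm\int_{D_\pm}\Sigma:\nabla\varphi,
\qquad\varphi\in\mathring W^1_{p'}(C)^N .
\]
We use three classical facts, none of which involves two viscosities.
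\begin{itemize}
\item[(S1)] For $\nu\equiv1$, the operator $\cS_1$ is an isomorphism. This is
Cattabriga's theorem; see \cite{AG} and \cite[Section IV.6]{Ga}.
\item[(S2)] Let $(v_0,\pi_0)$ be the convolution of $\psi\delta_S$ with the
fundamental solution of the Stokes system in $\R^N$. For smooth $\psi$, the
boundary values of $\sigma(v_0,\pi_0)n$ from $D_\pm$ are
\[
\pm\frac12\psi(x)-\frac N{|S|}\int_S
\frac{\big((x-y)\cdot n(x)\big)\big((x-y)\cdot\psi(y)\big)}{|x-y|^{N+2}}
\,(x-y)\,dS_y ;
\]
see \cite[Chapter 3]{La} and \cite[Chapter 4]{MiWr}.
\item[(S3)] Convolution with a kernel that is smooth away from $0$ and
homogeneous of degree $1-N$ maps the elements of $W_p^{-1}(\R^N)$ with support
in $S$ boundedly into $L_p(C)$. If instead the gradient of the kernel has these
properties, it maps them boundedly into $W_p^1(C)$. This is the
Calder\'on--Zygmund theorem.
\end{itemize}

\begin{lemma}\label{stokesiso}
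The operator $\cS_\nu:\mathcal X\to\mathcal Y$ is an isomorphism.
\end{lemma}

\begin{proof}
If $\cS_\nu(v,\pi)=0$, testing with $v$ gives $\int_C\nu|\eps(v)|^2=0$. So
$v=0$ by Korn's inequality. Then $\nu\pi$ is constant, and $\pi=0$ because its
mean vanishes. Thus $\cS_\nu$ is injective.

Write a given element of $\mathcal Y$ as $(-\vdiv f,g)$ with a matrix field
$f\in L_p(C)$, and let $(v,\pi)=\cS_1^{-1}(-\vdiv(f/\nu),g)$. The field
$\Sigma=\sigma(v,\pi)-f/\nu$ is divergence free in $C$, and
\[
\cS_\nu(v,\pi)-(-\vdiv f,g)=(-\vdiv(\nu\Sigma),0)
=\big(\lb\nu\rb(\Sigma n)\delta_S,0\big).
\]
It therefore suffices to show that the range contains all $(\phi\delta_S,0)$
with $\phi\in W_p^{-1/p}(S)^N$.

For $\psi\in W_p^{-1/p}(S)^N$, let $(v,\pi)=\cS_1^{-1}(\psi\delta_S,0)$, and
let $T_\pm\psi$ be the normal traces of $\sigma(v,\pi)$ from $D_\pm$. Then
$T_+-T_-=I$ and $\cS_\nu(v,\pi)=((T\psi)\delta_S,0)$, where
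\[
T=\nu_+T_+-\nu_-T_-
=\frac{\nu_++\nu_-}2\,I+\frac{\nu_+-\nu_-}2\,(T_++T_-).
\]
The operator $T$ is injective because $\cS_\nu$ is. By the Fredholm
alternative, it remains to prove that $T_++T_-$ is compact on
$W_p^{-1/p}(S)^N$.

By (S3), $\psi\mapsto(v_0,\pi_0)$ is bounded into $W_p^1(C)^N\times L_p(C)$.
The difference $(v-v_0,\pi-\pi_0)$ solves the homogeneous Stokes system in all
of $C$. Its components are biharmonic, so their derivatives near $S$ are
bounded in terms of $\|\psi\|$. Hence its contribution to $T_++T_-$ is compact.

On the unit sphere, $(x-y)\cdot n(x)=|x-y|^2/2$. By (S2) and density, the
contribution of $(v_0,\pi_0)$ is therefore the trace on $S$ of
\[
-\frac N{|S|}\,\frac{x\otimes x}{|x|^N}*(\psi\delta_S).
\]
The kernel is homogeneous of degree $2-N$. By (S3), this trace depends
boundedly on $\psi$ in $W_p^{1-1/p}(S)^N$, which embeds compactly into
$W_p^{-1/p}(S)^N$.
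\end{proof}

\begin{corollary}\label{stokescor}
The map $s$ is well defined and analytic from a neighbourhood of $0$ in
$W_p^2(S)$ into $\mathring W_p^1(C)^N$. It vanishes whenever $S_\rho$ is a
sphere, and \eqref{K} holds.
\end{corollary}

\begin{proof}
The weak form of the Stokes part of \eqref{sos} asks for a divergence free $u$,
vanishing on $\partial C$, and a pressure $q$ such that
\[
\int_C(\nu\eps(u)-qI):\nabla\varphi=\int_{S_\rho}Hn\cdot\varphi
\]
for all test fields $\varphi$. Strong solutions are weak solutions, and $u$ is
unique by Korn's inequality. A constant added to $H$ can be absorbed into
$q_+$. Hence $u=0$ if $S_\rho$ is a sphere, and in general we may replace $H$
by $H+m$.

Put $(v,\pi)=(u,q/\nu)\circ\theta_\rho$, and fix the free constant in $q$ by
$\int_C\pi=0$. With $j_\rho=\det D\theta_\rho$, the equations become
$j_\rho\nabla_\rho\cdot v=0$ and
\[
\int_C\nu\big(\nabla_\rho v+(\nabla_\rho v)^T-\pi I\big):\nabla_\rho\varphi\;
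j_\rho=\int_S(H(\rho)+m)(1+\rho)^{m-1}r\;n(\rho)\cdot\varphi .
\]
For every $v\in\mathring W_p^1(C)^N$, the function $j_\rho\nabla_\rho\cdot v$
has mean zero by the divergence theorem. The left sides thus define an operator
in $\mathcal L(\mathcal X,\mathcal Y)$. It is analytic in $\rho\in C^1(S)$ and
equals $\cS_\nu$ at $\rho=0$.

The density on the right is affine in the second derivatives of $\rho$, and
$W_p^2(S)\hookrightarrow C^1(S)$. So it is analytic from $W_p^2(S)$ into
$L_p(S)^N$. It vanishes at $\rho=0$, where its derivative is
$\rho\mapsto(\tD\rho)n$.

Lemma \ref{stokesiso} and the Neumann series now show that $s(\rho)=v$ exists
and is analytic in $\rho$. They also show that $v_1=s'(0)\rho$ solves
$\cS_\nu(v_1,\pi_1)=((\tD\rho)n\,\delta_S,0)$ for some $\pi_1$. Testing with
$v_1$ gives
\[
\int_SK\rho\,\tD\rho=\frac12\int_C\nu|\eps(v_1)|^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Function spaces and the heat equation}\label{tools}

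The following facts are standard. For (F1) and (F2) see
\cite[Sections 3 and 4]{MS}, and for (F3) see
\cite[Sections 6.3 and 6.4]{PS16}.
\begin{itemize}
\item[(F1)] \emph{Traces in time.} We have $\X(J)\hookrightarrow C_b(J,E)$ for
$J=[0,T]$ and $J=\R^+$, and
\[
\G\hookrightarrow C_b(\R^+,W_p^{1-3/p}(S))
\hookrightarrow L_\infty(\R^+\times S).
\]
The traces at $t=0$, from $\X$ to $E$ and from $\G$ to $W_p^{1-3/p}(S)$, have
bounded linear right inverses.
\item[(F2)] \emph{Traces in space and mixed derivatives.} For $z\in\X$,
\[
\mu_\pm|_S\in W_p^{1-1/(2p)}(\R^+,L_p(S)),\quad
\nabla\mu_\pm|_S\in\G^N,\quad
\rho\in W_p^\alpha(\R^+,W_p^2(S)),
\]
with norms $\lesssim\|z\|_\X$. In particular, $\mu_\pm|_S$, $\rho$ and the
components of $\nabla_S\rho$ and $\nabla_S^2\rho$ lie in $\G$. Furthermore,
with equivalent norms,
\begin{equation}\label{EX}
\E(J)=\{z\in\X(J);\ \partial_t\rho\in W_p^\alpha(J,L_p(S))\}.
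\end{equation}
\item[(F3)] \emph{The heat equation.} If $\omega>0$ is large enough, then for
all $(f_+,f_-,h)\in\mathbb L$ and $g_\pm\in{}_0\G$ the three uncoupled scalar
problems
\begin{gather*}
(\partial_t+\omega-\kappa_\pm\Delta)\mu_\pm=f_\pm\ \text{ in }D_\pm,\qquad
\kappa_\pm\partial_n\mu_\pm=g_\pm\ \text{ on }S,\\
(\partial_t+\omega-\Delta_S)\rho=h\ \text{ on }S
\end{gather*}
have a unique solution $(\mu_\pm,\rho)\in{}_0\X$. Each component is bounded in
terms of its own data.
\end{itemize}
The weighted versions of (F1) and (F2) follow upon multiplication by
$e^{\delta t}$.

\begin{lemma}\label{algebra}
Let $\delta>0$.
\begin{itemize}
\item[\rm(i)] With a suitable equivalent norm, $W_p^{1-1/p}(S)\oplus\G_\delta$
is a Banach algebra.
\item[\rm(ii)] For a Banach space $X$ let
$\hat X=X\oplus e^{-\delta t}W_p^\alpha(\R^+,X)$. If a map $\Phi:X_1\to X_2$
between Banach spaces is analytic near $0$, then so is the induced map
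$\hat X_1\to\hat X_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The fractional norms involved are integral norms of differences. The functions
involved are bounded, by (F1) and because $\alpha p>1$ and $p>N+2$.

For (i), apply $gh-g'h'=(g-g')h+g'(h-h')$ to the differences in time and in
space. In a product of two weighted factors, the additional factor
$e^{-\delta t}$ is a bounded Lipschitz multiplier.

For (ii), the same telescoping shows that a bounded $k$-linear map
$\Phi_k:X_1^k\to X_2$ induces a map $\hat X_1^k\to\hat X_2$ of norm at most
$M^k\|\Phi_k\|$, with $M$ independent of $k$. Apply this to the terms of the
power series of $\Phi$.
\end{proof}

The last lemma is a version of Ehrling's inequality.

\begin{lemma}\label{ehrling}
Let $T$ be a compact linear operator from $E_1$ to a Banach space $X$. For each
$\eta>0$ there is $M_\eta$ such that all $z\in\X$ satisfy
\[
\|Tz\|_{L_p(\R^+,X)}+\|\lb\mu\rb\|_\G
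\le\eta\|z\|_\X+M_\eta\Big(\int_0^\infty|z(t)|^p\,dt\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
We claim that $\|Tz\|_X\le\eta\|z\|_{E_1}+M_\eta|z|$ on $E_1$. Otherwise there
are unit vectors $z_k\in E_1$ with $|z_k|\to0$ and $\|Tz_k\|_X>\eta$. Since
$E_1$ is reflexive, $z_k\to0$ weakly. Thus $Tz_k\to0$, which is a
contradiction. Integration in time bounds the first term.

The same argument applies to the compact map $z\mapsto\lb\mu\rb$ from $E_1$ to
$W_p^{1-1/p}(S)$, and bounds $\lb\mu\rb$ in $L_p(\R^+,W_p^{1-1/p}(S))$. For the
norm in $W_p^\alpha(\R^+,L_p(S))$, interpolate between $L_p(\R^+,L_p(S))$ and
$W_p^{1-1/(2p)}(\R^+,L_p(S))$, and use (F2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} C.~Amrouche, V.~Girault: Decomposition of vector spaces and
application to the Stokes problem in arbitrary dimension,
\emph{Czechoslovak Math. J.} {\bf44} (1994), 109--140.

\bibitem{DPZ} R.~Denk, J.~Pr\"uss, R.~Zacher: Maximal $L_p$-regularity of
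parabolic problems with boundary dynamics of relaxation type,
\emph{J. Funct. Anal.} {\bf255} (2008), 3149--3187.

\bibitem{Ga} G.\,P.~Galdi: \emph{An Introduction to the Mathematical Theory of
the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GT} D.~Gilbarg, N.\,S.~Trudinger: \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{La} O.\,A.~Ladyzhenskaya: \emph{The Mathematical Theory of Viscous
Incompressible Flow}, Gordon and Breach, 1969.

\bibitem{LPP} F.~Lippoth, M.\,A.~Peletier, G.~Prokert: A moving boundary
problem for the Stokes equations involving osmosis: variational modelling and
short-time well-posedness, \emph{European J. Appl. Math.} {\bf27} (2016);
arXiv:1409.7252.

\bibitem{LP14} F.~Lippoth, G.~Prokert: Stability of equilibria for a two-phase
osmosis model, \emph{NoDEA Nonlinear Differential Equations Appl.} {\bf21}
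(2014).

\bibitem{LP16} F.~Lippoth, G.~Prokert: Stability of equilibria of a two-phase
Stokes-osmosis problem, \emph{Interfaces Free Bound.} {\bf18} (2016),
161--179; arXiv:1503.06057.

\bibitem{MW26} B.-V.~Matioc, Ch.~Walker: Linearized stability of non-isolated
equilibria of quasilinear parabolic problems in interpolation spaces,
arXiv:2603.03833 (2026).

\bibitem{MS} M.~Meyries, R.~Schnaubelt: Interpolation, embeddings and traces of
anisotropic fractional Sobolev spaces with temporal weights,
\emph{J. Funct. Anal.} {\bf262} (2012), 1200--1229.

\bibitem{MiWr} M.~Mitrea, M.~Wright: Boundary value problems for the Stokes
system in arbitrary Lipschitz domains, \emph{Ast\'erisque} {\bf344} (2012).

\bibitem{PS08} J.~Pr\"uss, G.~Simonett: Stability of equilibria for the Stefan
problem with surface tension, \emph{SIAM J. Math. Anal.} {\bf40} (2008),
675--698.

\bibitem{PS16} J.~Pr\"uss, G.~Simonett: \emph{Moving Interfaces and Quasilinear
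Parabolic Evolution Equations}, Monographs in Mathematics 105, Birkh\"auser,
2016.

\bibitem{PSZ} J.~Pr\"uss, G.~Simonett, R.~Zacher: On convergence of solutions
to equilibria for quasilinear parabolic problems,
\emph{J. Differential Equations} {\bf246} (2009), 3902--3931.

\bibitem{RA} J.\,M.~Rallison, A.~Acrivos: A numerical study of the deformation
and burst of a viscous drop in an extensional flow, \emph{J. Fluid Mech.}
{\bf89} (1978), 191--200.

\bibitem{SW} G.~Simonett, M.~Wilke: Stability of equilibrium shapes in some
free boundary problems involving fluids, arXiv:1604.00571 (2016).

\end{thebibliography}

\end{document}
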